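# Nonlinear Stability of Interacting Tsallis and Rényi Holographic Dark Energy with Hybrid and Other Accelerated Expansion Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of Tsallis and Rényi holographic dark energy (THDE and RHDE) with the Hubble cutoff is usually judged from the sign of $c_s^2=\dot p_{de}/\dot\rho_{de}$. I study it in the full Einstein equations, imposing the holographic law at every point with the local expansion rate of dark matter. For any entropy and interaction, the Cauchy problem is well posed if $d\rho_{de}/d\rho_{tot}<1$ and linearly ill posed if the inequality is reversed. In the first case, under mild regularity conditions, every eternally accelerating flat FRW solution with bounded Hubble rate is nonlinearly stable against small perturbations without symmetry. The sign of $c_s^2$ plays no role. For the non-linear interaction considered by Bhattacharjee, THDE is stable for $\delta>1$, and the de Sitter state of RHDE is stable for $\delta<0$. The hybrid expansion law does not solve either model with that interaction. With the interaction it requires, it is nonlinearly stable in both.

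## I. Introduction

Holographic dark energy (HDE) ties the dark energy density to a horizon entropy and an infrared cutoff. With the Hubble cutoff, the area law accelerates the universe if the dark sectors interact [2]. The Tsallis [3] and Rényi [4] entropies can do so without an interaction.

The stability of these models is disputed. THDE has $c_s^2<0$ in [3,5], while windows with $c_s^2>0$ appear in [6]. Bhattacharjee [1] combined both entropies with a non-linear interaction and the hybrid expansion law (HEL). From plots of $c_s^2$, he concluded that THDE is stable and RHDE is unstable.

This test treats dark energy as a barotropic fluid whose density fluctuates freely, whereas the holographic law already fixes that density. Li, Lin and Wang [7] therefore perturbed the cutoff itself, and Zimdahl and Pavón [8] identified the perturbed Hubble rate with one third of the expansion scalar. The closest result is that of Astashenok and Tepliakov [9]. For Hubble-cutoff THDE they derived a linear equation for the metric potential, with matter perturbations neglected, and found decay for $\delta>1$. Other linear studies assume an effective sound speed [10], or impose a holographically motivated law on the background only and take the perturbations from modified gravity [11].

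I know of no nonlinear stability result for these models. The theorems for a cosmological constant or a scalar field [12,13] do not apply, because here the stress tensor depends on the expansion rate. In this work I prove such a result for every entropy. It covers de Sitter attractors, power-law attractors and the HEL.

Sections II–IV set up the expansion law, the interaction and the two entropies. Section V proves the main theorems, Section VI applies them, and Section VII collects the results. I set $m_p=1$.

## II. Hybrid Expansion Law

With the Hubble cutoff, any entropy gives $\rho_{de}=f(H)$. Write $\rho$ for the dark matter density, $p$ for the dark energy pressure and $Q(H,\rho)$ for the interaction. The functions $f$ and $Q$ are assumed smooth. The flat FRW equations are

$$3H^2=\rho+f,\qquad \dot\rho+3H\rho=Q,\qquad \dot f+3H(f+p)=-Q. \tag{1}$$

Define

$$m(H)=3H^2-f,\qquad \Omega=\frac{f}{3H^2},\qquad \varphi=\frac{d\rho_{de}}{d\rho_{tot}}=\Omega+\frac{H\Omega'}{2},\qquad \mu=\frac{m'}{2}=3H(1-\varphi),$$

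where a prime denotes $d/dH$. The first two equations in (1) determine the expansion:

$$\dot H=-F(H),\qquad F=\frac{3Hm-Q(H,m)}{2\mu}. \tag{2}$$

The deceleration parameter is $q=-1+F/H^2$.

The HEL $a=t^se^{rt}$ [14], with $r,s>0$, has $H=r+s/t$ and $\dot H=-(H-r)^2/s$. It is therefore a solution exactly when

$$Q(H,m(H))=3Hm-\frac{2\mu}{s}(H-r)^2. \tag{3}$$

Ref. [1] imposes the first and third equations in (1) but not the second, so condition (3) is not checked there.

## III. Non-Linear Interaction between Dark Matter and Dark Energy

The interaction used in [1], taken from the family of [15], is

$$Q=3bH\frac{f^2}{\rho+f},\qquad\text{for which}\qquad F=\frac32H^2\,\frac{1-\Omega-b\Omega^2}{1-\varphi}. \tag{4}$$

Here $b>0$ transfers energy to dark matter, as the text of [1] intends. The balance equations printed there correspond to $b<0$.

To discuss inhomogeneities one needs a covariant form of (1). Let $u^\mu$ be the geodesic, irrotational velocity of dark matter, and put $H=\frac13u^\mu{}_{;\mu}$. I take

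$$G^{\mu\nu}=\rho u^\mu u^\nu+T_{de}^{\mu\nu},\qquad (\rho u^\mu u^\nu)_{;\mu}=Q(H,\rho)\,u^\nu,$$

$$T_{de}^{\mu\nu}=f(H)u^\mu u^\nu+p\,(g^{\mu\nu}+u^\mu u^\nu)+u^\mu J^\nu+J^\mu u^\nu,\qquad J^\mu u_\mu=0. \tag{5}$$

Thus the holographic law and the interaction law hold at every point, and dark energy has no anisotropic stress. The four conservation equations determine $p$ and the energy flux $J$, so no new function or parameter enters.

At first order, $J$ is $(f+p)$ times the relative velocity of the two components. The model is then the standard two-fluid scheme with transfer along the dark matter velocity [16], with $\delta\rho_{de}=f'\delta H$ in place of an assumed sound speed.

## IV. Holographic Dark Energy

**Proposition 1.** *Let $b$ be any real number. Unless $\Omega\equiv1$, the HEL solves neither THDE nor RHDE with the interaction (4) on any time interval.*

By (3), a solution would satisfy

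$$\tfrac32sH^2(1-\Omega-b\Omega^2)=(H-r)^2(1-\varphi) \tag{6}$$

on an interval, and hence identically by analytic continuation. I exclude this for each entropy in turn.

### A. Tsallis Holographic Dark Energy

Here [3]

$$f=BH^{4-2\delta},\qquad \Omega=\tfrac13BH^{2-2\delta},\qquad \varphi=(2-\delta)\Omega,$$

with $B>0$. For $\delta=1$, setting $H=r$ in (6) shows that the left side vanishes identically, which forces $\Omega=1$.

For $\delta\ne1$ we have $\Omega'\neq0$. The double zero at $H=r$ then requires $b=-1/4$ and $\Omega(r)=2$. With $x=H/r$ and $\ell=2-2\delta$, Eq. (6) becomes

$$\tfrac32s\,x^2(1-x^\ell)^2=(x-1)^2\left[1-(2+\ell)x^\ell\right].$$

The limit $x\to1$ gives $\frac32s\ell^2=-(1+\ell)$, so $\ell<-1$. The limit $x\to\infty$ then gives $\frac32s=1$. Hence $\ell^2+\ell+1=0$, which has no real root.

### B. Rényi Holographic Dark Energy

Here [4], with $d=D^2/8\pi$ in the notation of [1],

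$$\Omega=\frac{d}{1+\pi\delta/H^2},\qquad \varphi=\Omega\left(2-\frac{\Omega}{d}\right),$$

on the range $H^2+\pi\delta>0$. Both are even rational functions of $H$. The odd part of (6) gives $\varphi\equiv1$, so $\Omega$ is constant and equal to 1. This proves Proposition 1. ∎

## V. Evolution of Perturbations

### A. Main theorems

In coordinates comoving with dark matter the metric is $-dt^2+g(t)$. I take the slices to be three-tori. Let $K=\frac12\partial_tg$, so that $H=\frac13\operatorname{tr}K$, and let $\sigma$ be the trace-free part of $K$.

The initial data are a smooth pair $(g_0,K_0)$ at $t=t_0$. They can be chosen freely, since the Einstein constraints simply define the initial $\rho$ and $J$. The Sobolev norm is $\|v\|_n^2=\sum_{|\alpha|\le n}\int|\partial^\alpha v|^2$.

**Theorem 1.** *(a) If $\mu(H)>0$ on the initial slice, the system (5) has a unique smooth solution for a short time to the future. (b) Around an FRW solution with $\mu<0$, the linearized system is ill posed: modes of wave number $k$ are amplified by at least $ce^{ck^2}$ in a fixed time, with $c>0$.*

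Bars denote a flat FRW solution on $[t_0,\infty)$ with $\bar a(t_0)=1$. I impose three conditions on it.

* **(C1)** $\bar H$ is positive and bounded, and $\nu_0:=-\limsup_{t\to\infty}\bar q>0$.
* **(C2)** $\mu(\bar H)/\bar H\ge\mu_0>0$. Equivalently, $\sup\varphi(\bar H)<1$.
* **(C3)** The functions $f(\bar Hy)/\bar H^2$ and $Q(\bar Hy,\bar\rho+\bar H^2x)/\bar H^3$ are bounded uniformly in $t$ on a fixed neighbourhood of $(y,x)=(1,0)$, and so is each of their $(y,x)$-derivatives. The quantity $\lambda=F'(\bar H)/\bar H-F(\bar H)/\bar H^2$ has a limit $\lambda_\infty$. If $\bar H$ is constant, then $\lambda_\infty>0$.

All three hold automatically if $\bar H$ is non-constant, tends to some $H_*>0$ in the domain of the model, and $\varphi<1$ along the solution and at $H_*$. In that case $\nu_0=1$.

**Theorem 2.** *Assume (C1)–(C3) and let $0<\nu<\nu_0$. There are an integer $n$ and constants $\varepsilon_0,C>0$ with the following property. If*

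$$\|g_0-\bar g(t_0)\|_{n+2}+\|K_0-\bar K(t_0)\|_{n+1}\le\varepsilon\le\varepsilon_0,$$

*then the solution of (5) is smooth for all $t\ge t_0$ and is future causally geodesically complete. With $\varepsilon_1=\varepsilon^{4/n}$, it satisfies*

$$\frac{|\sigma|}{\bar H}+\frac{|J|+|{}^3\mathrm{Ric}|+|\rho-m(H)|}{\bar H^2}\le C\varepsilon_1\bar a^{-\nu},\qquad \left|\frac H{\bar H}-1\right|\le C\varepsilon_1\psi. \tag{7}$$

*Here $\psi$ depends only on time, tends to zero and is integrable in $\ln\bar a$. Moreover, $g/\bar a^2$ converges uniformly to a continuous metric within $C\varepsilon_1$ of the flat one.*

The time $t_0$ is arbitrary and may lie deep in the matter era.

The proof borrows two techniques. One is a symmetric hyperbolic frame formulation with a connection that is allowed to have torsion [17,18]. The other is interpolation between pointwise bounds and a high norm whose growth rate is independent of its order [19]. The new ingredient is the pressure, which obeys a diffusion equation and supplies a dissipative term.

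### B. Reduced equations

Let $e_i$ be a $g$-orthonormal frame with $\dot e_i=-K_{ij}e_j$, and let $\theta^i$ be its dual. All indices are frame indices. A matrix $A$ defines a metric connection on the slices by

$$\nabla_kv_i=e_kv_i+\epsilon_{iab}A_{ak}v_b.$$

For $\mathbb R^3$-valued forms write $(\xi\times\xi')^i=\epsilon_{ijk}\,\xi^j\wedge\xi'^k$. Put $\mathbf A^i=A_{ij}\theta^j$, $\mathbf K^i=K_{ij}\theta^j$ and $d_\nabla\xi=d\xi+\mathbf A\times\xi$. The torsion is $\tau=d_\nabla\theta$. Define

$$\mathbf W=d\mathbf A+\tfrac12\mathbf A\times\mathbf A-\tfrac12\mathbf K\times\mathbf K,\qquad \mathbf Y=d_\nabla\mathbf K.$$

In components, $\mathbf W^i=W_{ij}{*\theta^j}+A_{ij}\tau^j$ and $\mathbf Y^i=Y_{ij}{*\theta^j}+K_{ij}\tau^j$, where

$$W_{ij}=\epsilon_{jkl}e_kA_{il}+\big(AA^T-(\operatorname{tr}A)A+\operatorname{cof}A-\operatorname{cof}K\big)_{ij},\qquad Y_{ij}=\epsilon_{jkl}\nabla_kK_{il},$$

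and cof is the cofactor matrix.

If $\tau=0$, then $W+\operatorname{cof}K$ is the Einstein tensor ${}^3G$ of $g$. With $E=\dot K+K^2$, the Gauss–Codazzi equations then give

$$G_{00}=-\operatorname{tr}W,\qquad G_{0i}=-\epsilon_{ijk}Y_{jk},\qquad G_{ij}=E_{ij}+W_{ij}-(\operatorname{tr}E)\delta_{ij}. \tag{8}$$

Now treat $e$, the symmetric matrix $K$, and $A,h,\rho,J$ as independent unknowns, and put $\varrho=\rho+f(h)$. The reduced system is

$$\begin{aligned}
\dot e_i&=-K_{ij}e_j,\\
\dot K+K^2&=E:=-\operatorname{sym}W-\tfrac12(\varrho+p)I,\\
(\dot A+AK)_{ij}&=X_{ij}:=Y_{ij}-\epsilon_{ijk}J_k,\\
3\dot h&=-|K|^2-\tfrac12(\varrho+3p),\\
\dot\rho&=-3h\rho+Q(h,\rho),\\
\dot J&=-(\operatorname{tr}K)J-KJ-\nabla p,
\end{aligned} \tag{9}$$

with the pressure defined by

$$\mu(h)\,p=-\operatorname{div}J+\tfrac13f'(h)\left(|K|^2+\tfrac12\varrho\right)-3hf(h)-Q(h,\rho). \tag{10}$$

Given the equations for $h$ and $\rho$, Eq. (10) is equivalent to

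$$\dot\varrho+3h(\varrho+p)+\operatorname{div}J=0. \tag{11}$$

Every solution of (5) solves (9)–(10) with $h=H$. The $K$ equation follows from (8), and the $A$ equation follows from $\dot\tau=0$ and (8). The $h$ equation is Raychaudhuri's. The remaining equations are the conservation laws.

### C. Propagation of the constraints

The constraint quantities are $\tau$ and

$$\chi=\operatorname{tr}W+\varrho,\qquad M_i=\epsilon_{ijk}Y_{jk}-J_i,\qquad Z_i=\epsilon_{ijk}W_{jk},\qquad \zeta=\operatorname{tr}K-3h.$$

**Lemma 1.** *If these vanish initially for a smooth solution of (9)–(10), they vanish at all later times, and the solution solves (5).*

*Proof.* Write $\simeq$ for equality up to a linear combination of the undifferentiated constraint quantities with smooth coefficients. Let vol denote the volume form. By (9),

$$\dot\theta=\mathbf K,\qquad \dot{\mathbf K}^i=E_{ij}\theta^j,\qquad \dot{\mathbf A}^i=X_{ij}\theta^j.$$

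Symmetry of $K$ gives $\operatorname{tr}Y=\operatorname{tr}X=0$. Also $\epsilon_{ijk}X_{jk}=M_i-J_i$.

*The equations for $\tau$ and $Z$.* We have $\dot\tau=\mathbf Y+\dot{\mathbf A}\times\theta$ and $(\dot{\mathbf A}\times\theta)^i=-X_{ji}{*\theta^j}$. Hence

$$\dot\tau^i=\epsilon_{ijk}M_k{*\theta^j}+K_{ij}\tau^j. \tag{12}$$

The first Bianchi identity reads

$$d_\nabla\tau^i=(\mathbf W\times\theta)^i=Z_i\,\mathrm{vol}+\epsilon_{ijk}A_{jl}\,\tau^l\wedge\theta^k. \tag{13}$$

Thus $\dot\tau\simeq0$ and $d_\nabla\tau\simeq0$. The torsion terms in $\mathbf W$ and $\mathbf Y$ may therefore be dropped under one application of $\partial_t$ or $d_\nabla$. Differentiating (13) in time and using (12) gives $\dot Z\simeq\operatorname{curl}M$.

*The equation for $\chi$.* Differentiate $\theta^i\wedge\mathbf W^i$, using $\dot{\mathbf W}=d_\nabla\dot{\mathbf A}-\mathbf K\times\dot{\mathbf K}$. The result is

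$$(\partial_t+\operatorname{tr}K)\operatorname{tr}W\simeq K_{ij}W_{ij}+\operatorname{div}(J-M)-\operatorname{tr}K\operatorname{tr}E+K_{ij}E_{ij}.$$

Inserting $E$ gives

$$\partial_t\operatorname{tr}W\simeq\operatorname{div}(J-M)+(\varrho+p)\operatorname{tr}K.$$

Adding (11) gives $\dot\chi\simeq-\operatorname{div}M$.

*The equation for $M$.* We have

$$\partial_t(\mathbf Y\times\theta)=(d_\nabla\dot{\mathbf K})\times\theta+(\dot{\mathbf A}\times\mathbf K)\times\theta+\mathbf Y\times\mathbf K.$$

Divide by vol. The left side is $\simeq(\partial_t+\operatorname{tr}K)(M+J)$. Since $(\operatorname{sym}W)_{ij}=W_{ij}-\frac12\epsilon_{ijk}Z_k$, the first term on the right is

$$\simeq\nabla_i\operatorname{tr}E-\nabla_jE_{ij}=-\nabla_i\chi-\nabla_ip+\nabla_jW_{ij}-\tfrac12(\operatorname{curl}Z)_i.$$

The second term equals $K(M-J)$. The third cancels $\nabla_jW_{ij}$, by the second Bianchi identity $d_\nabla\mathbf W=-\mathbf Y\times\mathbf K$. Subtracting the $J$ equation leaves $\dot M\simeq-\nabla\chi-\frac12\operatorname{curl}Z$.

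Finally, the trace of the $K$ equation gives $\dot\zeta=-\chi$. Altogether,

$$\dot\chi\simeq-\operatorname{div}M,\qquad \dot M\simeq-\nabla\chi-\tfrac12\operatorname{curl}Z,\qquad \dot Z\simeq\operatorname{curl}M,\qquad \dot\tau\simeq0,\qquad \dot\zeta\simeq0.$$

The derivative terms integrate by parts in the time derivative of

$$\int\left(\chi^2+|M|^2+\tfrac12|Z|^2+|\tau|^2+\zeta^2\right).$$

Grönwall's inequality then shows that this integral stays zero. Eq. (8) now gives $G_{00}=\varrho$, $G_{0i}=-J_i$ and $G_{ij}=p\delta_{ij}$, with $h=H$. ∎

Given $(g_0,K_0)$, take the frame defined by $g_0^{-1/2}$ and its Levi-Civita connection. Define $h,\rho,J$ by $\zeta=\chi=M=0$. All the constraints then hold initially.

### D. Energy estimates

Fix $\gamma\in(\nu,\nu_0)$, and put $N=\ln\bar a$ and $w=e^{-\gamma N}$. Conditions (C2) and (C3) bound $\bar q=-1+\partial_t(1/\bar H)$, so $N\to\infty$ as $t\to\infty$. Normalize the unknowns by

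$$(K,A,h)=\bar H(\hat K,\hat A,\hat h),\qquad (\rho,J,p)=\bar H^2(\hat\rho,\hat J,\hat p),\qquad e_i=\bar Hw\,\hat e_i^{\,a}\partial_a.$$

Let $U=(\hat e,\hat K,\hat A,\hat h,\hat\rho,\hat J)$. Let $V$ and $P$ be the deviations of $U$ and $\hat p$ from their background values. These background values are bounded. In particular, the background $\hat e$ is $e^{\gamma N}/(\bar a\bar H)$ times the identity, and the logarithmic $N$-derivative of this factor is $\gamma+\bar q$, which is eventually negative.

With $\hat\partial_k=w\hat e_k^{\,a}\partial_a$ and $\hat\mu=\mu(h)/\bar H$, the system takes the form

$$\partial_NV=\mathsf S^k\hat\partial_kV+\mathcal G(N,V)+\mathsf cP-(0,\dots,0,\hat\partial_iP),\qquad \hat\mu P=-\hat\partial_i\hat J_i+\Psi(N,V). \tag{14}$$

Here $\mathsf c$ is a constant vector. The constant matrices $\mathsf S^k$ come from the terms $-\epsilon_{jkl}e_kA_{il}$ and $\epsilon_{jkl}e_kK_{il}$ in (9). They are symmetric because $\epsilon_{jkl}$ is antisymmetric in $j,l$.

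The functions $\mathcal G$ and $\Psi$ vanish at $V=0$. By (C3), each $V$-derivative of $\mathcal G$, $\Psi$ and $\hat\mu$ is bounded uniformly in $N$ for small $V$.

I use the standard Moser inequalities [20]. For $|\alpha|\le n$,

$$\|uv\|_n\le C_n\big(\|u\|_\infty\|v\|_n+\|v\|_\infty\|u\|_n\big),$$

$$\|[\partial^\alpha,u]v\|_0\le C_n\big(\|\partial u\|_\infty\|v\|_{n-1}+\|v\|_\infty\|\partial u\|_{n-1}\big).$$

In addition, $\|\mathcal F(v)\|_n\le C\|v\|_n$ for smooth $\mathcal F$ with $\mathcal F(0)=0$. This constant depends on $n$, on $\|v\|_\infty$ and on bounds for the derivatives of $\mathcal F$.

**Lemma 2.** *Let $n\ge4$.*

*(a) On a bounded $N$-interval, suppose that $\|V\|_{C^2}$ is bounded and that the unknowns stay in a compact set on which $\mu>0$. Then $\partial_N\|V\|_n^2\le C\|V\|_n^2$.*

*(b) There are $\Lambda>0$, independent of $n$, and $\eta_n>0$ such that $\|V\|_\infty+w\|V\|_{C^2}\le\eta_n$ implies $\partial_N\|V\|_n^2\le2\Lambda\|V\|_n^2$.*

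*Proof.* Apply $\partial^\alpha$ to the first equation in (14), pair it with $\partial^\alpha V$, and sum over $|\alpha|\le n$.

The matrices $\mathsf S^k$ are symmetric, and $\partial\hat e$ is part of $\partial V$. Hence the $\mathsf S^k$ term contributes at most $C_nw\|\partial V\|_\infty\|V\|_n^2$.

For the pressure gradient, one integration by parts and two commutations give

$$-\int\partial^\alpha\hat J_i\,\partial^\alpha\hat\partial_iP=\int\partial^\alpha P\,\partial^\alpha(\hat\partial_i\hat J_i)+\mathcal R_\alpha=\int\partial^\alpha P\,\partial^\alpha(\Psi-\hat\mu P)+\mathcal R_\alpha, \tag{15}$$

where

$$|\mathcal R_\alpha|\le C_nw\left(\|\partial V\|_\infty\|V\|_n\|P\|_n+\|\partial P\|_\infty\|V\|_n^2\right).$$

In both cases of the lemma, the second equation in (14) gives

$$\|P\|_\infty\le C\big(\|V\|_\infty+w\|\partial V\|_\infty\big),\qquad \|\partial P\|_\infty\le C\|V\|_{C^2}. \tag{16}$$

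For (a), that equation also gives $\|P\|_{n-1}\le C\|V\|_n$, and therefore $\|[\partial^\alpha,\hat\mu]P\|_0\le C\|V\|_n$. It follows that

$$\tfrac12\partial_N\|V\|_n^2\le-(\min\hat\mu)\|P\|_n^2+C\|V\|_n\big(\|V\|_n+\|P\|_n\big).$$

Young's inequality proves (a).

For (b), write $\eta=\|V\|_\infty+w\|V\|_{C^2}$. Split $\mathcal G$ and $\Psi$ into their linear parts and remainders. The linear parts have spatially constant coefficients. They commute with $\partial^\alpha$ and contribute a constant $C_0$ that is independent of $n$.

The remainders have norm at most $C_n\eta\|V\|_n$. Replacing $\hat\mu$ by its background value in $\hat\mu P$ costs at most $C_n\eta(\|P\|_n+\|V\|_n)$. Hence

$$\tfrac12\partial_N\|V\|_n^2\le-\mu_0\|P\|_n^2+C_0\|V\|_n\big(\|V\|_n+\|P\|_n\big)+C_n\eta\big(\|V\|_n+\|P\|_n\big)^2.$$

Choose $\eta_n$ with $C_n\eta_n\le\mu_0/4$ and apply Young's inequality. ∎

### E. Proof of Theorem 1

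(a) Use any FRW solution with $\mu>0$ as the reference. Lemma 2(a) is local in time and does not need (C1)–(C3).

Eliminate $P$ from (14) and project the evolution equation onto finitely many Fourier modes. The projection is self-adjoint and commutes with $\partial^\alpha$, so the resulting ordinary differential equations obey Lemma 2(a).

The norm $\|V\|_4$ controls both $\|V\|_{C^2}$ and $\|\partial_NV\|_\infty$. The approximations therefore exist on a common interval, and every Sobolev norm is bounded there. A subsequence converges to a smooth solution. The calculation (15) with $\alpha=0$, applied to the difference of two solutions, gives uniqueness. Lemma 1 shows that the solution solves (5).

The same argument continues the solution as long as the hypotheses of Lemma 2(a) hold.

(b) Put $j=\operatorname{div}J$. For a Fourier mode, the linearizations of the $J$ equation and of (10) are

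$$\partial_tj+5\bar Hj=\frac{k^2}{\bar a^2}\,\delta p,\qquad \mu\,\delta p+j=c_1(t)\,\delta H+c_2(t)\,\delta\rho.$$

The linearized $h$ and $\rho$ equations involve only $x=(\delta H,\delta\rho,\delta p)$. Eliminating $j$ gives

$$\dot x=\left[\mathsf L(t)-\frac{k^2}{\bar a^2\mu}\operatorname{diag}(0,0,1)\right]x, \tag{17}$$

where $\mathsf L$ is independent of $k$.

For $k\neq0$, every initial value of $x$ occurs. The trace of $K_0$ sets $\delta H$, its longitudinal trace-free part sets $j$, and a conformal perturbation of $g_0$ sets $\delta\rho$.

If $\mu<0$, Liouville's formula shows that the propagator of (17) has determinant

$$\exp\int\left(\operatorname{tr}\mathsf L+\frac{k^2}{\bar a^2|\mu|}\right)dt.$$

Its norm is at least the cube root of this number. ∎

For THDE, the factor $1-\varphi$ in $\mu$ is the denominator of the mode equation in [9].

### F. Proof of Theorem 2

Put $\beta=\gamma-\nu$ and fix $n\ge\max(4,4\Lambda/\beta)$. Initially $\|V\|_n\le C\varepsilon$. For a small $\eta\le\eta_n$, consider the maximal interval on which

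$$\|V\|_\infty+e^{-\beta N}\|V\|_{C^2}\le\eta. \tag{18}$$

The constants below do not depend on this interval or on $\varepsilon$.

*Step 1: derivatives.* Lemma 2(b) gives $\|V\|_n\le C\varepsilon e^{\Lambda N}$. By Sobolev embedding and interpolation,

$$\|V\|_{C^2}\le C\|V\|_0^{1-4/n}\|V\|_n^{4/n}\le C\varepsilon_1e^{\beta N}. \tag{19}$$

Together with (16), this bounds all the derivative terms in (14):

$$|\hat\partial V|+|\hat\partial P|\le C\mathcal E,\qquad \mathcal E:=\varepsilon_1e^{-\nu N}.$$

*Step 2: flux, connection and shear.* By Lemma 1, $K=hI+\sigma$. The trace-free part of the $K$ equation is $\dot\sigma=-3h\sigma-{}^3G^{\rm TF}$, and

$${}^3G/\bar H^2=O(|\hat A|^2+\mathcal E).$$

The connection terms in $Y$ involve only $\sigma$, because $\nabla I=0$. Writing $\hat\sigma=\sigma/\bar H$, we obtain from (9)

$$\begin{aligned}
\partial_N\hat J&=\big(2\bar q-2+O(\eta)\big)\hat J+O(\mathcal E),\\
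\partial_N\hat A&=\big(\bar q+O(\eta)\big)\hat A+O(|\hat J|+\mathcal E),\\
\partial_N\hat\sigma&=\big(\bar q-2+O(\eta)\big)\hat\sigma+O(|\hat A|^2+\mathcal E).
\end{aligned}$$

Here $O(\eta)$ denotes a linear operator of that size. After a fixed finite time, $\bar q\le-\gamma$. For small $\eta$, all three rates are then below $-(\gamma+\nu)/2<-\nu$. Integrating the equations in the order shown gives

$$|\hat J|+|\hat A|+|\hat\sigma|\le C\mathcal E.$$

The constraint $\chi=0$ reads $\varrho=3h^2-\frac12|\sigma|^2-\operatorname{tr}{}^3G$. Hence $|\rho-m(h)|\le C\bar H^2\mathcal E$. This proves the first bound in (7).

*Step 3: expansion rate.* When $\sigma=0$, $J=0$ and $\rho=m(h)$, the $h$ equation and (10) reduce to (2). Step 2 therefore gives $\dot h=-F(h)+O(\bar H^2\mathcal E)$. For $u=\hat h-1$ this becomes

$$\partial_Nu=-\lambda u+O(u^2)+O(\mathcal E).$$

If $\lambda_\infty>0$ and $\eta$ is small, Grönwall's inequality gives $|u|\le C\varepsilon_1\psi$ with $\psi=e^{-\min(\nu,\lambda_\infty)N/2}$.

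If $\lambda_\infty\le0$, then $\bar H$ is non-constant and hence strictly monotone by (2). Take

$$\psi=|\partial_N\bar H|=|F(\bar H)|/\bar H.$$

It is integrable because $\bar H$ is bounded. It tends to zero because either $\bar H\to0$ with $\bar q$ bounded, or $\bar H$ tends to a positive zero of $F$.

Direct differentiation gives $\partial_N\ln\psi=-\lambda$, so $\psi\ge ce^{-\nu N/2}$. The ratio $v=u/\psi$ therefore satisfies

$$|\partial_Nv|\le C\psi v^2+C\varepsilon_1e^{-\nu N/2},\qquad |v(0)|\le C\varepsilon_1.$$

Both time-dependent coefficients are integrable. For small $\varepsilon_1$, a continuity argument gives $|v|\le C\varepsilon_1$. This proves the second bound in (7).

*Step 4: closing the argument.* The frame obeys

$$\partial_N(\bar ae_i)=(I-\hat K)_{ij}\,\bar ae_j,\qquad \int|I-\hat K|\,dN\le C\varepsilon_1.$$

Thus $\bar ae_i$ stays within $C\varepsilon_1$ of $\partial_i$. Every component of $V$ is now bounded by $C\varepsilon_1$.

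Together with (19), this improves the bound in (18) to $\eta/2$ when $\varepsilon$ is small. By the continuation criterion of Section V.E, the solution is global. The frame equation also gives the uniform convergence of $g/\bar a^2$.

Finally, $K$ is positive definite. Along a future causal geodesic with affine parameter $\xi$ and spatial velocity $\mathbf v$,

$$\frac{d^2t}{d\xi^2}=-K(\mathbf v,\mathbf v)\le0,\qquad |\mathbf v|\le\frac{dt}{d\xi}.$$

On any bounded range of $\xi$, the geodesic stays in a compact subset of the tangent bundle. It is therefore complete. ∎

## VI. Stability of the Holographic Models

Take the interaction (4) with $b\ge0$. A de Sitter state $H_*$ has

$$\Omega=\Omega_*:=\frac{2}{1+\sqrt{1+4b}}\le1,\qquad F'(H_*)=-\frac32H_*^2\,\frac{(1+2b\Omega_*)\,\Omega'(H_*)}{1-\varphi(H_*)}.$$

**Corollary.** *(i) Suppose that $\Omega'<0$ everywhere and that $\Omega$ attains $\Omega_*$. Then every expanding flat FRW solution with $\rho\ge0$ tends to $H_*$ and is nonlinearly stable.*

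*(ii) If $\Omega'(H_*)>0$ and $\mu(H_*)\neq0$, the de Sitter state is unstable.*

*Proof.* In case (i), $\varphi<\Omega\le1$. Thus $F$ has the sign of $H-H_*$, and $F'(H_*)>0$. Conditions (C1)–(C3) hold, so Theorem 2 applies.

In case (ii), if $\mu<0$ then Theorem 1(b) applies. If $\mu>0$, then $F'(H_*)<0$ and homogeneous perturbations grow. ∎

### A. For Tsallis Holographic Dark Energy

Part (i) applies for every $\delta>1$, and part (ii) for $\delta<1$. From (1) and (4),

$$\omega_{de}=\frac{1-\delta-b\Omega}{1-(2-\delta)\Omega},\qquad c_s^2\big|_{b=0}=\frac{(1-\delta)(1-\Omega)}{[1-(2-\delta)\Omega]^2}\quad(\delta\neq2).$$

For $b=0$, $\delta>1$ and $\delta\ne2$, the solutions with $\rho>0$ thus have $c_s^2<0$ at all times. They are nevertheless nonlinearly stable.

For $\delta=1$, the fraction $\Omega<1$ is constant and $q=\frac12-\frac32b\Omega^2/(1-\Omega)$. These are scaling solutions of the type found in [2]. They are accelerating power laws when

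$$\tfrac13(1-\Omega)<b\Omega^2<1-\Omega.$$

Condition (C3) holds by scale invariance, with $\lambda=1+q$, and (C2) holds since $\varphi=\Omega$. These solutions are therefore stable too, although $c_s^2=-b\Omega/(1-\Omega)<0$.

Now take any smooth interaction satisfying (3), so that the HEL is a solution. If $\delta\ge1$ and $Br^{2-2\delta}<3$, then $\varphi\le\Omega<1$ for $H\ge r$, and Theorem 2 applies. This includes the values $B=1$, $r=0.7$ of [1] for all $1\le\delta\le2$.

### B. For Rényi Holographic Dark Energy

For $\delta<0$, the fraction $\Omega$ decreases from $\infty$ to $d$ as $H$ increases. A de Sitter state exists exactly when $d<\Omega_*$, and part (i) then applies. For $\delta>0$ we have $\Omega'>0$, so any regular de Sitter state of the interaction (4) is unstable.

With an interaction satisfying (3), the outcome for $\delta>0$ is different. Since $\varphi=\Omega(2-\Omega/d)\le d$, the HEL is nonlinearly stable whenever $D^2<8\pi$. This covers the values $D=-1$ and $\delta=0.5,0.6,0.7$ that were reported as unstable in [1].

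For the HEL with either entropy, $\lambda_\infty=0$ and $\psi=O(t^{-2})$. Every perturbed solution in Theorem 2 therefore obeys, uniformly in space,

$$H=r+\frac st+O(t^{-2}),\qquad t^{-2s}e^{-2rt}g\to g_\infty.$$

Both the exponential and the power-law factor survive the perturbation.

## VII. Results & Conclusions

I have studied interacting Hubble-cutoff HDE in the full Einstein equations, with the holographic law imposed locally. The results are as follows.

* For any entropy and interaction, the Cauchy problem is well posed when $d\rho_{de}/d\rho_{tot}<1$. Its linearization is ill posed when $d\rho_{de}/d\rho_{tot}>1$.
* Every eternally accelerating FRW solution satisfying (C1)–(C3) is nonlinearly stable without symmetry assumptions, whatever the sign of $c_s^2$. The perturbed spacetimes are future complete, and their shear, energy flux and spatial curvature decay.
* For the interaction (4) with $b\ge0$, the de Sitter state is stable for THDE with $\delta>1$ and for RHDE with $\delta<0$. It is unstable for THDE with $\delta<1$ and for RHDE with $\delta>0$. The accelerating power laws of the area law are stable.
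* The HEL does not solve either model with the interaction (4). With an interaction satisfying (3), it is nonlinearly stable in both, including RHDE at the entropy parameters of [1].

These conclusions concern the covariant model (5), which is one choice of extension of the FRW equations. A barotropic extension is a different theory. The model omits baryons, radiation and vorticity, it is not derived from an action, and its energy flux diffuses instead of propagating at finite speed. The perturbations are small, so collapsed structures are not described.
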